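\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Av}{\mathbb E\,}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}

\title{Failure of random matrix statistics\\ in the L-shaped billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet eigenvalues of an L-shaped billiard on the scale of the mean spacing, averaged over an arbitrarily short interval of aspect ratios. We prove that level repulsion and spectral rigidity cannot occur together: if a limiting pair correlation measure exhibits repulsion, then its upper level compressibility is at least an absolute positive constant. It follows, unconditionally, that the pair correlation is not that of the GOE along any sequence of energies. This confirms a prediction of Bogomolny, Gerland and Schmit for these pseudo-integrable systems.

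We also explain why the same results hold for barrier billiards.
\end{abstract}

\section{Introduction}

Rational polygons whose invariant surfaces have genus at least two were called \emph{pseudo-integrable} by Richens and Berry \cite{RB}, who observed that their energy levels repel. Cheon and Cohen \cite{CC} later reported random matrix (GOE) statistics in a staircase billiard. Bogomolny, Gerland and Schmit \cite{BGS} argued instead that the statistics are \emph{intermediate}: the levels repel, but the number variance grows linearly, whereas for the GOE it grows logarithmically.

This paper concerns the simplest examples, which have a single diffractive corner. We work with the L-shaped billiard and treat barrier billiards in Appendix A.

\subsection{Statement of the main result}

Let $D$ be an L-shaped polygon with sides parallel to the axes, scaled to have area $4\pi$. Let $\lambda_1(s)\le\lambda_2(s)\le\cdots$ be the Dirichlet eigenvalues of the stretched table $D_s=\operatorname{diag}(e^{-s/2},e^{s/2})D$. By Weyl's law their mean spacing is $1$. Fix a compact interval $I$ of positive length.

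\begin{defn}
A \emph{limiting pair correlation} is a Radon measure $\rho$ on $\R$ which is the vague limit, along some sequence $E\to\infty$, of
$$
\frac1{|I|E}\int_I\ \sum_{j\ne k,\ \lambda_j(s)\in[E,2E]}\delta_{\lambda_j(s)-\lambda_k(s)}\,ds .
$$
Its \emph{number variance} is $\Sigma^2(L)=L-L^2+\int(L-|r|)_+\,d\rho(r)$. We say that $\rho$ has \emph{level repulsion} if $\rho([-r,r])=O(r^{1+\beta})$ as $r\to0$, for some $\beta>0$.
\end{defn}

\begin{thm}\label{main}
There is an absolute constant $\chi_0>0$ such that, for every $D$ and $I$, every limiting pair correlation with level repulsion satisfies
$$
\limsup_{L\to\infty}\frac{\Sigma^2(L)}{L}\ge\chi_0 .
$$
\end{thm}

The three classical ensembles have level repulsion and $\Sigma^2(L)=O(\log L)$, so we obtain the following.

\begin{cor}\label{cor}
For every $D$ and $I$, there is no sequence of energies along which the pair correlation converges to that of the GOE, GUE or GSE.
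\end{cor}

\begin{remark}
We do not prove level repulsion itself, nor determine the compressibility $\lim\Sigma^2(L)/L$. The average over $s$ is essential to the proof, and we make no claim about an individual table.
\end{remark}

\subsection{Discussion}

Positive values of the compressibility have been computed from periodic orbits in the diagonal approximation, for Veech polygons by Bogomolny, Giraud and Schmit \cite{BGiS} and for barrier billiards by Wiersig \cite{W} and Giraud \cite{G}. Bogomolny \cite{B} found the value $1/2$ in a random matrix model of the barrier billiard, and there is extensive numerical evidence \cite{LB}. These arguments are not proofs for the billiard spectrum. The rigorous work of Marklof and Rudnick \cite{MR} and of Hippi and Mikkelsen \cite{HM} concerns eigenfunctions in configuration space. For rectangular tori the pair correlation is known to be Poissonian, for almost every torus by Sarnak \cite{S} and under a diophantine condition by Eskin, Margulis and Mozes \cite{EMM}. To our knowledge, random matrix statistics had not been excluded for the tables considered here.

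The proof rests on the fact that the generator of the stretching commutes with the Laplacian up to rank two. (For the finite rank description of cone points see Hillairet and Kokotov \cite{HK}.) In a window of energies the billiard therefore becomes a matrix pencil $X+cY$ with $\operatorname{rank}[X,Y]\le2$. We show that a resultant attached to the pencil, essentially its discriminant, has only real zeros in $c$. This lets us estimate the logarithmic energy of the eigenvalues at complex $c$, where it turns out to be too large for a rigid spectrum.

We use the div--curl argument of Murat and Tartar \cite{T} in Section 3. The control of inverse square sums over the spectrum by Chebyshev's inequality, in Section 6, follows Kurlberg and Uebersch\"ar \cite[\S3]{KU}. The regularized determinants of Section 5 are familiar from the theory of Brown measures \cite{HS}.

\section{Background}

We fix $\rho$ and the corresponding sequence $E\to\infty$. We assume that $\rho$ has level repulsion with $\beta\le1$, and that $\Sigma^2(L)\le\chi L+O(1)$ for some $\chi$. Our task is to show that $\chi\ge\chi_0$. Implied constants may depend on $D,I,\rho,\chi$, except in Sections 4 and 5, where they are absolute. The Hilbert--Schmidt norm is denoted by $\|\cdot\|_2$.

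\subsection{Averages}

Let $\Av f$ be the upper limit, along our sequence, of the mean of $f(s,x)$ over $s$ in the middle half of $I$ and $x\in[5E/4,7E/4]$. Let $N(x,L)$ count the $\lambda_j(s)$ in $[x,x+L]$. Weyl's law and the definition of $\rho$ give
\begin{gather}
\Av(N(x,L)-L)^2\le5\Sigma^2(L),\qquad \Av (N(x,L)^2-N(x,L))\le L^2-L+5\Sigma^2(L),\label{var}\\
\Av\#\{j\ne k:\ \lambda_j\in[x,x+L],\ |\lambda_j-\lambda_k|\le r\}\ll Lr^{1+\beta}\qquad(r\ll1).\label{rep}
\end{gather}
These bounds, and those proved below, hold equally on a slightly larger rectangle. They therefore persist under the measure preserving substitutions $(s,x)\mapsto(s+c/x,x+t)$ with $c,t$ bounded, which we use without comment.

\subsection{The velocity operator}

We pull back the Laplacian of $D_s$ to $D$. It becomes the operator $H=H_s$ of the form $e^s\|\partial_1u\|^2+e^{-s}\|\partial_2u\|^2$ on $H^1_0(D)$. With $B=\partial_sH$ we have, as forms,
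\begin{equation}\label{pencil}
H_{s+t}=H_s\cosh t+B_s\sinh t,\qquad -H\le B\le H .
\end{equation}
Put $V=H^{-1/2}BH^{-1/2}$, so that $\|V\|\le1$. Matrix entries refer to a real orthonormal eigenbasis $u_j$ of $H$.

\begin{lem}\label{rank}
The matrix $((\lambda_j-\lambda_k)V_{jk})$ has rank at most two.
\end{lem}
\begin{proof}
We work on $D_s$, where $B(u,v)=H(u,v)-2\langle\partial_2u,\partial_2v\rangle$. Eigenfunctions extend smoothly by reflection across the sides and convex corners. At the reentrant corner they have expansions
$$\sum_{m\ge1}c_mJ_{2m/3}(\sqrt\lambda\,r)\sin(2m\phi/3),$$
in which the term $m=3$ is smooth.

Let $u$ be a finite combination of eigenfunctions whose coefficients of $r^{2/3}$ and $r^{4/3}$ vanish. This is two linear conditions. The third derivatives of $u$ are $O(r^{-1/3})$, and $\tilde u=-\partial_2^2u$ vanishes on the sides, so $\tilde u\in H^1_0$. The identities
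$$
\langle\partial_2u,\partial_2v\rangle=\langle\tilde u,v\rangle,\qquad\langle\partial_2Hu,\partial_2v\rangle=H(\tilde u,v)
$$
hold for test functions $v$, hence for $v=u_k$. Thus $\langle\partial_2Hu,\partial_2u_k\rangle=\lambda_k\langle\partial_2u,\partial_2u_k\rangle$ for all $k$. So the matrix $((\lambda_j-\lambda_k)B(u_j,u_k))$ annihilates a subspace of codimension at most two.
\end{proof}

For $z=x+iL$ the commutator $[(H-z)^{-1},V]$ thus has rank at most two and norm at most $2/L$. Hence
\begin{equation}\label{band}
\sum_{j,k}\Big|\frac1{\lambda_j-z}-\frac1{\lambda_k-z}\Big|^2V_{jk}^2\le\frac8{L^2}.
\end{equation}
In particular, the sum of $V_{jk}^2$ over $\lambda_j$ in an interval of length $L$ and $|\lambda_k-\lambda_j|\ge L$ is $O(1)$. Let $P_J$ be the spectral projection of $H$ on an interval $J$. Summing dyadically, we get
\begin{equation}\label{leak}
\Av\|[P_{[x,x+L]},V]\|_2^2\ll\log L\qquad(L\ge2).
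\end{equation}

\subsection{Quasimodes}

Write $\|v\|_*=\sqrt E\,\|H^{-1/2}v\|$ and $\tilde H=\min(H,4E)$. For $0<\mu\le3E$ we have $\|(\tilde H-\mu)\psi\|\ll\|(H-\mu)\psi\|_*$. Given orthonormal $\psi_i$ and numbers $\mu_i\in(0,3E]$, there are eigenvalues $\tilde\lambda_i$ of $\tilde H$, with distinct indices, such that
\begin{equation}\label{match}
\sum_i|\tilde\lambda_i-\mu_i|^2\ll\sum_i\|(H-\mu_i)\psi_i\|_*^2 .
\end{equation}
To see this, let $Q$ project on the span of the $\psi_i$. Apply the Hoffman--Wielandt inequality to $\tilde H$ and $\sum\mu_i\psi_i\psi_i^*+(1-Q)\tilde H(1-Q)$.

\section{Local Weyl law and free modes}

Let $\nu_0$ be the arcsine law $d\theta/(\pi\sqrt{1-\theta^2})$ on $[-1,1]$, and write $\langle g\rangle=\int g\,d\nu_0$. Fix a smooth even probability density $\omega$, supported in $[-3,3]$, constant on $[-2,2]$ and nonincreasing on $[0,3]$. For $\Lambda\ge1$ put
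$$
n_g(s,x)=\frac1\Lambda\sum_j\omega\Big(\frac{x-\lambda_j}\Lambda\Big)\,g(V)_{jj}.
$$

\begin{prop}\label{weyl}
For $g\in C^2[-1,1]$ we have $\Av|n_g-\langle g\rangle|^2\ll\Lambda^{-1/2}\|g\|_{C^2}^2$.
\end{prop}

\begin{proof}
Let $f(\lambda)=\int_{-\infty}^{(x-\lambda)/\Lambda}\omega$ and $F_g=\sum_jf(\lambda_j)g(V)_{jj}$, so that $\partial_xF_g=n_g$.

\emph{A transport equation.} Give $H^1_0(D)$ the inner product $H_0(\cdot,\cdot)$. Let $K_0$ and $V_0$ be the operators representing the $L^2$ product and the form $B_0$. Put
$$J_s=\cosh s+V_0\sinh s,\qquad K_s=J_s^{-1/2}K_0J_s^{-1/2},\qquad V_s=J_s'J_s^{-1}.$$
The vectors $\lambda_j^{-1/2}J_s^{1/2}u_j$ form an orthonormal eigenbasis of $K_s$ with eigenvalues $1/\lambda_j$, and in this basis $V_s$ has the matrix $(V_{jk})$. Moreover $K_s'=-\frac12(V_sK_s+K_sV_s)$ and $V_s'=1-V_s^2$. Differentiating $F_g=\Tr f(K_s^{-1})g(V_s)$ gives
\begin{equation}\label{transport}
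\partial_sF_g+x\,n_{\theta g}=F_{(1-\theta^2)g'}+\sum_{j,k}\big(d_{jk}-xf'(\lambda_j)\big)V_{jk}\,g(V)_{kj},
\end{equation}
where $d_{jk}=\frac{\lambda_j+\lambda_k}2\cdot\frac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k}$, with the derivative understood on the diagonal.

We bound the last sum for $x\asymp E$. Let $m=\max(|\lambda_j-x|,|\lambda_k-x|)$, and let $r_{jk}(L)$ be the modulus of the difference in \eqref{band}.
\begin{itemize}
\item If $m\le6\Lambda$, the bracket is $\ll1+Er_{jk}(\Lambda)$.
\item If $m>6\Lambda$ and $f'(\lambda_j)\ne0$, then $|\lambda_j-x|\le3\Lambda$ and $|xf'(\lambda_j)|\ll Er_{jk}(\Lambda)$.
\item If $m>6\Lambda$ and $d_{jk}\neq0$, then $|\lambda_j-\lambda_k|\ge m/2$. For $L\asymp\min(m,E)$, one of $\lambda_j,\lambda_k$ is within $O(L)$ of $x$, and $|d_{jk}|\ll E/L\ll Er_{jk}(L)$.
\end{itemize}
By \eqref{band} and Cauchy--Schwarz, for large $E$ the sum is
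$$\ll E\|g\|_\infty\sum_LL^{-1}\#\{j:|\lambda_j-x|\ll L\}^{1/2},$$
where $L\in[\Lambda,E]$ is dyadic. By Weyl's law, its root mean square over $x\asymp E$ is $\ll E\Lambda^{-1/2}\|g\|_\infty$.

\emph{The macroscopic limit.} By \eqref{transport}, the functions $F_g(s,E\xi)/E$ are locally bounded and have locally bounded variation, uniformly in $E$. So subsequences converge in $L^2_{\rm loc}$, to limits which do not depend on $\Lambda$. Let $F^{(k)}$ be the limit for $g=\theta^k$. Letting $\Lambda\to\infty$, we find
$$
\partial_sF^{(k)}+\xi\partial_\xi F^{(k+1)}=k(F^{(k-1)}-F^{(k+1)}),\qquad F^{(0)}=\xi,\quad|F^{(k)}|\le\xi .
$$
By induction $F^{(k)}=m_k\xi$, where $m_1=0$ and $m_{k+1}=km_{k-1}/(k+1)$. These are the moments of $\nu_0$. Hence $f_g:=F_g(s,E\xi)/E-\xi\langle g\rangle\to0$ in $L^2_{\rm loc}$ for every continuous $g$.

\emph{Fluctuations.} Put $\tilde n_g=n_g-\langle g\rangle=\partial_\xi f_g$. Norms now refer to $L^2$ on a compact subset of $\operatorname{int}I\times(1,2)$, as $E\to\infty$. Since $\omega$ is a mixture of indicators of intervals, the variance bound gives $\|\tilde n_1\|\ll\Lambda^{-1/2}$. Since $|n_g|\le\|g\|_\infty n_1$, also $\|\tilde n_g\|\ll\|g\|_\infty$.

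Take $g=e^{iu\theta}$. As $\langle\theta g\rangle=\langle(1-\theta^2)g'\rangle$, equation \eqref{transport} reads $\partial_sf_g=-\xi\tilde n_{\theta g}+O(\Lambda^{-1/2})$ in norm. For a smooth cutoff $\vartheta\ge0$, integration by parts gives
$$
\int\vartheta\,(\partial_\xi f_g\,\partial_s\bar f_g-\partial_sf_g\,\partial_\xi\bar f_g)=\int f_g\,(\partial_s\vartheta\,\partial_\xi\bar f_g-\partial_\xi\vartheta\,\partial_s\bar f_g)\to0 .
$$
Therefore
$$
\frac d{du}\int\vartheta\xi\,|\tilde n_g|^2=i\int\vartheta\xi\,(\tilde n_{\theta g}\overline{\tilde n_g}-\tilde n_g\overline{\tilde n_{\theta g}})\ll\Lambda^{-1/2}.
$$
Integrating from $u=0$ gives $\Av|\tilde n_g|^2\ll(1+|u|)\Lambda^{-1/2}$. The general case follows by Fourier inversion, because a compactly supported extension of $g$ satisfies $\int|\hat g(u)|(1+|u|)^{1/2}du\ll\|g\|_{C^2}$.
\end{proof}

Next we show that few states are insensitive to the corner. A unit vector $u$ is \emph{$\epsilon$-free}, with energy $\lambda\asymp E$ and velocity $\theta\in[-1,1]$, if
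$$
\|(H-\lambda)u\|_*\le\epsilon,\qquad\|(B-\theta H)u\|_*\le\epsilon E .
$$
These imply $\|H^{1/2}u-\sqrt\lambda\,u\|\le\epsilon/\sqrt E$, and hence $\|(V-\theta)u\|\ll\epsilon$.

\begin{lem}\label{free}
Let $0<\epsilon\le1$, $\Lambda=\epsilon^{-\beta/10}$ and $\kappa=\beta/400$. There is a function $f(s,x)$ with $\Av f\ll\Lambda\epsilon^\kappa$ which bounds the size of every orthonormal family of $\epsilon$-free vectors with energies in $[x,x+\Lambda]$.
\end{lem}
\begin{proof}
We may take $\epsilon$ small. Put $\delta=\Lambda^{-1/20}$.

Suppose first that all velocities lie within $\delta$ of each other. Choose $O(1/\delta)$ bump functions $g\ge0$ of width $O(\delta)$, with $\|g\|_{C^2}\ll\delta^{-2}$, such that each interval of length $3\delta$ lies in the set $\{g=1\}$ for one of them. Write $\omega_x=\omega((x-H)/\Lambda)$. For a suitable $g$, the nonnegative operator $\omega_x^{1/2}g(V)\omega_x^{1/2}$ has expectation $\gg1$ in every member of the family. Its trace is $\Lambda n_g$, and $\langle g\rangle\ll\sqrt\delta$. So the family has size $\ll\Lambda(\sqrt\delta+\sum_g|n_g-\langle g\rangle|)$. By Proposition \ref{weyl} this has average $\ll\Lambda(\sqrt\delta+\Lambda^{-1/4}\delta^{-3})\ll\Lambda\epsilon^\kappa$.

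Otherwise two members have velocities differing by more than $\delta$. Put $\Lambda'=\Lambda/\delta$. By \eqref{pencil}, each satisfies
$$\|(H_{s+t}-\lambda(1+\theta t))u\|_*\ll\epsilon\Lambda'\qquad\text{for } |t|\ll\Lambda'/E.$$
The two lines $\lambda(1+\theta t)$ cross in this range. By \eqref{match}, for $t$ in an interval of length $\epsilon\Lambda'/E$, the operator $H_{s+t}$ has two eigenvalues within $O(\epsilon\Lambda')$ of each other and within $O(\Lambda')$ of $x$. Integrating \eqref{rep} over $t$ shows that this event has probability $\ll\Lambda'^2(\epsilon\Lambda')^\beta\le\epsilon^{\beta/2}$. The family always has size $\ll N(x-1,\Lambda+2)$, so Cauchy--Schwarz and \eqref{var} finish the proof.
\end{proof}

\section{Pencils with a commutator of rank two}

Let $\ell\to\infty$ along a sequence, and put $T=\ell^{1/100}$. We consider real symmetric $n\times n$ matrices $X,Y$ with $n=\ell+o(\ell)$. We require that $X$ is diagonal with entries in $[0,\ell]$, that $\|Y\|\le1$, and that
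$$
[X,Y]=ab^{\mathsf T}-ba^{\mathsf T},\qquad |a|^2+|b|^2\le3\ell .
$$
We call the sequence \emph{admissible} if it also has the following two properties.
\begin{itemize}
\item[(A)] The diagonal entries of $X$ are $\ell^{-2}$-separated, and $a_j^2+b_j^2\ge\ell^{-20}$ for all $j$.
\item[(B)] Divide $[0,\ell]$ into equal intervals $J$ of length $\sim\sqrt T$. Let $P_J$ be the spectral projections of $X$, and $Y_J$ the compressions of $Y$. Then $\sum_J\|[P_J,Y]\|_2^2=o(\ell)$, and $\sum_J\big|\Tr g(Y_J)-|J|\langle g\rangle\big|=o(\ell)$ for every continuous $g$.
\end{itemize}
Let $x_j=x_j(c)$ and $\psi_j$ be the eigenvalues and real unit eigenvectors of $X+cY$. The spectrum is simple for all but finitely many real $c$. Put
$$\gamma_j^2=\langle a,\psi_j\rangle^2+\langle b,\psi_j\rangle^2,\qquad \varphi(r)=\tfrac12\log(1+h^2/r^2),$$
and, writing $\vee$ for the maximum,
$$
\cE(c)=\sum_{j\ne k}\varphi\big(|x_j-x_k|\vee\ell^{-40}\big)+2\sum_j\log^+\frac1{\gamma_j\vee\ell^{-40}} .
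$$

\begin{prop}\label{key}
There is an absolute $\chi_1>0$ such that, for every large fixed $h$ and every admissible sequence,
$$
\liminf_{\ell\to\infty}\frac1{2T\ell}\int_{-T}^T\cE(c)\,dc\ge\pi h-(1-\chi_1)\log h-O(1).
$$
\end{prop}

We may assume that the mean of $\cE$ on $[-T,T]$ is at most $4h\ell$. Rotating the pair $(a,b)$ changes neither $[X,Y]$ nor the $\gamma_j$. By (A) and Markov's inequality, a random rotation achieves with positive probability
\begin{equation}\label{rot}
\min_j|a_j|\ge\ell^{-13},\qquad\frac1{2T}\int_{-T}^T\sum_j\log\frac{\gamma_j^2}{\langle a,\psi_j\rangle^2}\,dc\ll\ell .
\end{equation}

Put $y=h/4$, $\eta=h^{-2}$ and $\fm=\iint|\theta-\theta'|\,d\nu_0\,d\nu_0$. Let $w$ be a smooth probability density on $[-T,T]$ which equals its maximum on $[-(1-\eta)T,(1-\eta)T]$ and has $w'=O_h(T^{-2})$.

For $\tau,\zeta\in\C$ define
$$
p=\det(X+\tau Y-\zeta),\qquad M=a^{\mathsf T}(X+\tau Y-\zeta)^{-1}a,\qquad q=pM .
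$$
Let $R(\tau)$ be the product of the values of $q$ at the zeros $\zeta$ of $p$. This is a polynomial in $\tau$, and for real $c$
$$|R(c)|=\prod_{j<k}(x_j-x_k)^2\prod_j\langle a,\psi_j\rangle^2 .$$

\begin{lem}\label{zeros}
The zeros of $R$ are real, and
$$
\int w(c)\big(\log|R(c+iy)|-\log|R(c+i)|\big)dc\ge\pi\fm y\ell-O(\ell).
$$
\end{lem}
\begin{proof}
Equip the real symmetric and the real skew matrices with the Hilbert--Schmidt product. For symmetric $Z$ let $\cA Z=Za$, and put $\cD=\ker\cA$. The map $Z\mapsto([X+\tau Y,Z],Za)$ acts between spaces of equal dimension. For real $\tau$ it is block triangular in the basis $\psi_j$, and we read off that the square of its determinant is $\pm R(\tau)$. Hence this holds for all $\tau$.

The maps $\mathcal XZ=[X,Z]$ and $\mathcal YZ=[Y,Z]$ send $\cD$ to the skew matrices, and $\mathcal X$ is invertible because $R(0)\ne0$. For $Z,Z'\in\cD$,
$$
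\langle\mathcal XZ,\mathcal YZ'\rangle-\langle\mathcal YZ,\mathcal XZ'\rangle=\Tr\big([X,Y][Z',Z]\big)=0,
$$
since $Za=Z'a=0$. So $S=\mathcal Y\mathcal X^{-1}$ is symmetric, and $R(\tau)=R(0)\det(1+\tau S)^2$ has real zeros. Moreover
\begin{equation}\label{det}
\begin{gathered}
|R(c+it)|=\det(\cA\cA^*)\det(Q_{c+it}|_{\cD}),\\ Q_{c+it}(Z):=\|[X+cY,Z]\|_2^2+t^2\|[Y,Z]\|_2^2 .
\end{gathered}
\end{equation}

Put $r=(1-2\eta)T$. The number of zeros of $R$ in $(-r,r)$ is twice the negative index on $\cD$ of the form $\|[X,Z]\|_2^2-r^2\|[Y,Z]\|_2^2$. Dropping the constraint $Za=0$ changes the index by at most $n$.

Group the intervals $J$ into blocks of length $t\sim r/\eta$, and take $Z$ block diagonal. The form is then at most the sum of the corresponding forms of the blocks. Consider a block, translated to $[0,t]$. By (B), for all but a proportion $o(1)$ of the blocks, the pair $(X/t,Y)$ is $o(1)$-close in normalized Hilbert--Schmidt norm to a commuting pair whose joint spectrum tends to $dx|_{[0,1]}\otimes\nu_0$. For these blocks the eigenvalues of the form, divided by $t^2$, are asymptotically distributed as $(x-x')^2-\eta^2(\theta-\theta')^2$. This is negative with probability at least $2\eta\fm(1-\eta)$. The space has dimension $\sim t^2/2$, so the block has index at least $(1-\eta-o(1))\fm rt$.

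Thus $R$ has at least $2(1-\eta-o(1))\fm r\ell$ zeros in $(-r,r)$. Every zero $c_0$ contributes to the integrand the nonnegative function $\frac12\log\frac{(c-c_0)^2+y^2}{(c-c_0)^2+1}$, whose integral over $\R$ is $\pi(y-1)$. So each zero in $(-r,r)$ contributes at least $(\pi(y-1)-o(1))/2T$, and the lemma follows.
\end{proof}

\begin{lem}\label{low}
We have
$$
\int w(c)\log|R(c+i)|\,dc\ge\int w(c)\Big(\sum_{j,k}\log|x_j-x_k+ih|-\cE(c)\Big)dc-\ell\log h-O(\ell).
$$
\end{lem}
\begin{proof}
On $\cD$ we have $Z_{jj}a_j=-\sum_{k\ne j}Z_{jk}a_k$. By (A) and \eqref{rot}, this gives $\|Z\|_2^2\le\ell^{32}Q_0(Z)$. Also $Q_0\le(1+c^2)Q_{c+i}$ and $Q_c\le Q_{c+i}$. Hence, on $\cD$,
$$Q_{c+i}\ge(1-\ell^{-3})Q,\qquad\text{where } Q=Q_c+\ell^{-36}\|\cdot\|_2^2.$$
By Schur complements, $\det(\cA\cA^*)\det(Q|_\cD)=\det Q\cdot\det(\cA Q^{-1}\cA^*)$.

In the basis $\psi_j$, the form $Q$ has the eigenvalue $\ell^{-36}$ on diagonal matrices. Its other eigenvalues are $(x_j-x_k)^2+\ell^{-36}\le2\ell^2$. Since $\cA\cA^*\ge|a|^2/2$, we get
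$$\cA Q^{-1}\cA^*\ge\ell^{36}\operatorname{diag}\big(\tfrac12\langle a,\psi_j\rangle^2+\ell^{-65}\big).$$
So \eqref{det} yields
$$
\log|R(c+i)|\ge\sum_{j<k}\log\big((x_j-x_k)^2+\ell^{-36}\big)+\sum_j\log\big(\tfrac12\langle a,\psi_j\rangle^2+\ell^{-65}\big)-1 .
$$
Now use \eqref{rot} and the definition of $\cE$.
\end{proof}

Let $A_\alpha=X+\tau Y+\alpha aa^{\mathsf T}$, whose characteristic polynomial is $p+\alpha q$. Let $\mu_\tau$ be its eigenvalue counting measure, averaged over $\alpha$ uniform in $[-1,1]$. For a measure $\mu$ write
$$U^\mu(\zeta)=\int\log|\zeta-\zeta'|\,d\mu(\zeta'),\quad \cI(\mu)=\int U^\mu d\mu,\quad \cI_h(\mu)=\int U^\mu(\zeta+ih)\,d\mu(\zeta).$$
Put $\Phi(\tau)=\cI_h(\mu_\tau)$.

\begin{lem}\label{phi}
We have $\int w(c)\Phi(c+iy)\,dc\le\int w(c)\sum_{j,k}\log|x_j-x_k+ih|\,dc+O(\ell)$.
\end{lem}
\begin{proof}
Divide $[-5\ell,5\ell]$ into intervals of length $h$, and let $m_i$ be one more than the number of $x_j(c)$ in the $i$th interval. Then $\sum m_i^2\ll\ell+\cE(c)$. For real $\tau=c$, interlacing shows that $A_\alpha$ has at most $m_i$ eigenvalues in the $i$th interval.

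The function $\Phi$ is the average over $\alpha,\alpha'$ of $\log|\det\mathcal T|$, where $\mathcal T=A_\alpha\otimes1-1\otimes A_{\alpha'}+ih$. It is harmonic for $|\im\tau|<2y$ and even in $\im\tau$. For $0\le t\le y$, the operator $\mathcal T(c+it)$ differs by at most $h/2$ from the normal operator $\mathcal T(c)$. Therefore
$$|\partial_c\Phi(c+it)|\ll\Tr|\mathcal T(c)^{-1}|\ll\log\ell\sum m_i^2.$$
Harmonicity and integration by parts give
$$
\int w\,(\Phi(c+iy)-\Phi(c))\,dc=\int_0^y(y-t)\int w'(c)\,\partial_c\Phi(c+it)\,dc\,dt=O_h\Big(\frac{\ell\log\ell}T\Big).
$$

For $\tau=c$ we have $U^{\mu_c}\le\log|p|+\log(1+|M|)$. Applying this twice,
$$\Phi(c)\le\sum_{j,k}\log|x_j-x_k+ih|+2\sum_i m_il_i,$$
where $l_i$ is the maximum of $\log(1+|M(x+ih)|)$ on the $i$th interval. The Herglotz function $M$ satisfies the weak type bound $|\{x:|M(x+ih)|>t\}|\ll|a|^2/t$. By the Schwarz--Pick lemma, $|M(x+ih)|$ varies by a bounded factor on each interval. Hence $\sum l_i^2\ll\ell/h$. Cauchy--Schwarz gives $\sum m_il_i\ll((\ell+\cE(c))\ell/h)^{1/2}$, whose mean is $O(\ell)$.
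\end{proof}

The following estimate is proved in the next section.

\begin{lem}\label{high}
There is an absolute $\chi_1>0$ such that, for $h$ large, $\ell$ large in terms of $h$, and $|c|\le T$,
$$
\log|R(c+iy)|-\Phi(c+iy)\le\ell\big(\pi\fm y-\pi h-\chi_1\log h+O(1)\big).
$$
\end{lem}

\subsection{Proof of Proposition \ref{key}}

Lemmas \ref{zeros}, \ref{low} and \ref{phi} give
$$
\int w\,\big(\log|R(c+iy)|-\Phi(c+iy)\big)dc\ge\pi\fm y\ell-\int w\,\cE\,dc-\ell\log h-O(\ell).
$$
Compare this with Lemma \ref{high}, and use $\cE\ge0$ and $w\le1/(2(1-\eta)T)$. \qed

\section{Complex parameters --- proof of Lemma \ref{high}}

For a matrix $A$ with eigenvalues $\zeta_j$, let $d(A)^2=\|A\|_2^2-\sum|\zeta_j|^2$. This is Henrici's departure from normality. Let $\cR$ be the rectangle $[0,\ell]\times[-y/2,y/2]\subset\C$. We first show that a nearly normal matrix has a small resolvent on a fixed vector.

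\begin{lem}\label{res}
There is an absolute $\epsilon_0>0$ with the following property, for $y$ large and $\ell$ large in terms of $y$. Suppose that $A$ has size $n\le2\ell$, and that
$$\|\im A\|\le y,\qquad|a|^2\le3\ell,\qquad d(A)^2\le\epsilon_0y\ell\log y.$$
Then $\|(A-\zeta)^{-1}a\|^2\le y^{-3/4}$ on at least half of $\cR$.
\end{lem}

\begin{proof}
Write $S=A-\zeta$, $G=(SS^*+\sigma^2)^{-1}$ and $\tilde G=(S^*S+\sigma^2)^{-1}$. Put $\Gamma_\sigma(\zeta)=\langle Ga,a\rangle$, which is nonincreasing in $\sigma$. We must bound $\Gamma_0$. Integrals without limits are area integrals over $\C$.

\emph{A sum rule.} Direct differentiation gives
\begin{equation}\label{dbar}
\partial_{\bar\zeta}(S^*G)=-\sigma^2\tilde GG .
\end{equation}
Since $S^*G\sim-1/\zeta$ at infinity, $\int\sigma^2\Tr\tilde GG=\pi n$. As $\Tr G^2=\Tr\tilde G^2$, it follows that
\begin{equation}\label{GG}
\int\sigma^4\Tr G^2=\pi n\sigma^2+\tfrac12\Pi(\sigma),\qquad\Pi(\sigma):=\sigma^4\int\|G-\tilde G\|_2^2 .
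\end{equation}
Consider
$$\Psi(t)=\int\Big(\log\det(SS^*+t)-\sum_j\log(|\zeta_j-\zeta|^2+t)\Big).$$
The integrand is $O(|\zeta|^{-4})$ at infinity, $\Psi(0)=0$, and \eqref{GG} gives $\Psi''(\sigma^2)=-\Pi(\sigma)/2\sigma^4$. For large $t$, substitute $\zeta=\sqrt t\,z$ and expand in $A/\sqrt t$. The integrand becomes
$$t^{-1}d(A)^2(1+|z|^2)^{-2}+O_A(t^{-3/2}(1+|z|)^{-3}),$$
so $\Psi(\infty)=\pi d(A)^2$. Integrating $-t\Psi''$ by parts, we obtain
\begin{equation}\label{sumrule}
\int_0^\infty\Pi(\sigma)\frac{d\sigma}\sigma\le\pi d(A)^2 .
\end{equation}

\emph{One change of scale.} Let $K\ge3$, let $Q$ be a square of side $t$, and put
$$
\pi_Q=t^{-2}\int_{t/K}^t\int_{3Q}\sigma^4\|G-\tilde G\|_2^2\,\frac{d\sigma}\sigma .
$$
Take a cutoff $0\le\vartheta\le1$, equal to $1$ on $Q$ and supported in $3Q$, with $\int|\nabla\vartheta|^2\ll1$. For a unit vector $v$ let $\mathcal J(\sigma)=\int\vartheta^2\langle Gv,v\rangle$. We have
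$$\|Gv\|^2\le2\re\langle\tilde GGv,v\rangle+\|G-\tilde G\|_2^2,\qquad\|S^*Gv\|^2\le\langle Gv,v\rangle.$$
Using \eqref{dbar} and integrating by parts,
$$
-\sigma\mathcal J'(\sigma)=2\sigma^2\int\vartheta^2\|Gv\|^2\ll\mathcal J(\sigma)^{1/2}+\sigma^2\int_{3Q}\|G-\tilde G\|_2^2 .
$$
Since $\mathcal J$ is nonincreasing and $\mathcal J(t)\le9$, this gives $\mathcal J(t/K)\ll\log^2K+K^2\pi_Q$.

Fix $\zeta_0\in Q$, and evaluate $S$ and $G$ at $(\zeta_0,t)$ to define $v_1=S^*Ga$ and $v_2=tGa$. Then $\|v_1\|^2+\|v_2\|^2=\Gamma_t(\zeta_0)$, and for every $\zeta$
$$a=(A-\zeta)v_1+(\zeta-\zeta_0)v_1+tv_2.$$
Since $S^*GS\le1$, on $Q$ we have $\Gamma_\sigma\ll\|v_1\|^2+t^2\langle Gv_1,v_1\rangle+t^2\langle Gv_2,v_2\rangle$. So the mean of $\Gamma_{t/K}$ over $Q$ is $\ll\Gamma_t(\zeta_0)(\log^2K+K^2\pi_Q)$. Apply Jensen's inequality and average over $\zeta_0$:
$$
\frac1{|Q|}\int_Q\log\frac{\Gamma_{t/K}}{\Gamma_t}\le\log(C\log^2K)+K^2\pi_Q ,
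$$
with $C$ absolute.

\emph{Conclusion.} Shorten $\cR$ slightly so that it is tiled by squares of side $y$. Take $K$ an integer and subdivide repeatedly, until the side $\sigma_*$ is at most $y^{1/4}$. By \eqref{sumrule}, the mean over $\cR$ of $\log(\Gamma_{\sigma_*}/\Gamma_y)\ge0$ is at most
$$
\Big(\frac{\log(C\log^2K)}{\log K}+O(K^2\epsilon_0)\Big)\log y .
$$
We choose $K$ and then $\epsilon_0$ so that this is at most $\frac1{100}\log y$. Then $\Gamma_{\sigma_*}\le y^{1/10}\Gamma_y$ outside a tenth of $\cR$.

On $\cR$ we have $SS^*+y^2\gg(\re S)^2+y^2$. Integrating in $\re\zeta$ shows that $\Gamma_y$ has mean $\ll1/y$. So $\Gamma_y\ll1/y$ outside another tenth of $\cR$.

Finally, \eqref{sumrule} provides $\sigma\in[y^{1/4},y^{1/3}]$ with $\Pi(\sigma)\le12\pi\epsilon_0y\ell$. By \eqref{GG}, the set where $S$ has a singular value at most $\sigma$ has area at most $4\pi n\sigma^2+2\Pi(\sigma)$. This is less than a tenth of $|\cR|$ if $\epsilon_0$ is small. Off this set, $\Gamma_0\le2\Gamma_\sigma\le2\Gamma_{\sigma_*}$. Hence $\Gamma_0\ll y^{-9/10}$ on seven tenths of $\cR$.
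\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
Let $\tau=c+iy$ and $\mu=\mu_\tau$. The product of the differences between the zeros of $p+\alpha q$ and those of $p+\alpha'q$ has modulus $|\alpha-\alpha'|^n|R(\tau)|$. So $\log|R(\tau)|=\cI(\mu)+O(\ell)$, and it suffices to bound
$$
W(\mu,\mu)=\cI(\mu)-\cI_h(\mu),\qquad W(\mu,\mu'):=\iint k(\zeta-\zeta')\,d\mu\,d\mu',
$$
where $k(\zeta)=\log|\zeta|-\frac12\log|\zeta^2+h^2|$.

Let $\nu$ be the measure of mass $n$ for which $\re\zeta$ is uniform on $[-2T,\ell+2T]$ and $\im\zeta/y$ is independent with law $\nu_0$. Both $\mu$ and $\nu$ are supported in $|\im\zeta|\le y$. With $\xi=\mu-\nu$,
\begin{equation}\label{split}
W(\mu,\mu)=2W(\mu,\nu)-W(\nu,\nu)+W(\xi,\xi).
\end{equation}

\emph{The first two terms.} For $|t|\le2y$ we have $k(x+it)\le0$ and $\int k(x+it)\,dx=\pi(|t|-h)$. Also $k(x+it)\ll h^2/x^2$ for $|x|\ge h$.

The Hermitian part of $A_\alpha$ has at most one eigenvalue outside $[-T,\ell+T]$, and $\im A_\alpha=yY$. By the Bauer--Fike theorem and continuity, all but at most one of the eigenvalues $\zeta_j$ of $A_\alpha$ lie within $3y$ of that interval. Put $g(t)=\int|t-y\theta|\,d\nu_0(\theta)$. Then
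$$
\sum_j\int k(\zeta_j-\zeta')\,d\nu(\zeta')=\pi\sum_j(g(\im\zeta_j)-h)+o(\ell),
$$
and likewise $W(\nu,\nu)=\pi\ell(\fm y-h)+o(\ell)$.

In a Schur basis for $A_\alpha$, the $\im\zeta_j$ are the diagonal entries of $yY$, and
$$\sum(\im\zeta_j)^2=\|yY\|_2^2-\tfrac12d(A_\alpha)^2.$$
Since $g(t)-t^2/\pi y$ is convex on $[-y,y]$, we obtain
$$\sum g(\im\zeta_j)\le\Tr g(yY)-d(A_\alpha)^2/2\pi y.$$
By (B), $\Tr g(yY)=\fm y\ell+o(\ell)$. Let $\bar d^{\,2}$ be the mean of $d(A_\alpha)^2$ over $\alpha$. We conclude that
\begin{equation}\label{mean}
2W(\mu,\nu)-W(\nu,\nu)\le\pi\ell(\fm y-h)-\bar d^{\,2}/y+o(\ell).
\end{equation}

\emph{The last term.} Since $\xi$ has mass zero, $\cI(\xi)=-\frac1{2\pi}\int|\nabla U^\xi|^2$. Put $\xi_\pm(t)=\int e^{-it\re\zeta\pm|t|\im\zeta}d\xi$. The Fourier transform in $\re\zeta$ gives
\begin{align*}
-\cI_h(\xi)&=\frac12\int_\R e^{-h|t|}\re(\xi_+\overline{\xi_-})\frac{dt}{|t|}\\
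&\le\frac14\int_\R e^{-h|t|}(|\xi_+|^2+|\xi_-|^2)\frac{dt}{|t|}=\frac1{2\pi}\int_{|\im\zeta|>h/2}|\nabla U^\xi|^2 .
\end{align*}
Therefore
\begin{equation}\label{dir}
W(\xi,\xi)\le-\frac1{2\pi}\int_{|\im\zeta|<2y}|\nabla U^\xi|^2 .
\end{equation}

If $\bar d^{\,2}\ge\epsilon_0y\ell\log y$, the lemma follows from \eqref{split}--\eqref{dir}. Otherwise Lemma \ref{res} applies to some $A_\alpha$, and we show that the integral in \eqref{dir} is $\gg\ell\log y$.

Since $R(\tau)\ne0$, the rational function $M$ has degree $n$. The potential $U=\frac12\log(|p|^2+|q|^2)$ belongs to the density
$$\fd=\frac{|M'|^2}{\pi(1+|M|^2)^2},$$
of total mass $n$. We have $M/(1+\alpha M)=a^{\mathsf T}(A_\alpha-\zeta)^{-1}a$, and $A_\alpha$ is complex symmetric. Differentiating, we get
$$\frac{|M'|}{2(1+|M|^2)}\le\frac{|M'|}{|1+\alpha M|^2}\le\|(A_\alpha-\zeta)^{-1}a\|^2.$$
So $\fd\ll y^{-3/2}$ on half of $\cR$.

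Let $m=\frac15\log y$, and let $v$ be the function $-\log(y\fd)-m$ truncated to the range $[0,m]$. Then $v=m$ on half of $\cR$, while $\fd\le y^{-6/5}$ wherever $v>0$. The function $v-m$ has compact support away from the zeros of $\fd$, and there $\Delta\log\fd=-8\pi\fd$. Hence
$$\int|\nabla v|^2=8\pi\int(m-v)\fd\ll m\ell.$$
Multiply $v$ by a cutoff which equals $1$ on $\cR$, is supported within distance $y/2$ of $\cR$, and has gradient $O(1/y)$. The product $\tilde v$ satisfies
$$
\int|\nabla\tilde v|^2\ll m\ell,\qquad\int\tilde v\,d\nu\gg m\ell,\qquad\int\tilde v\,\fd\ll m\ell y^{-1/5}.
$$
Thus
$$m\ell\ll\int\tilde v\,d\nu-\int\tilde v\,\fd=\frac1{2\pi}\int\nabla\tilde v\cdot\nabla(U-U^\nu).$$
By Cauchy--Schwarz, $\int_{|\im\zeta|<2y}|\nabla(U-U^\nu)|^2\gg m\ell$.

It remains to replace $U$ by $U^\mu$. We have $U^\mu-U=F\circ M$, where
$$F(z)=\tfrac12\int_{-1}^1\log|1+\alpha z|\,d\alpha-\tfrac12\log(1+|z|^2)$$
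has finite Dirichlet integral. By conformal invariance, $\int|\nabla(U^\mu-U)|^2\ll n$. So the integral in \eqref{dir} is $\gg\ell\log y$, as required.
\end{proof}

\section{Level statistics --- proof of Theorem \ref{main}}

Fix a large $h$. We let first $E$ and then $\ell$ tend to infinity. Implied constants do not depend on $h$ unless indicated.

\subsection{The matrix model}

Let $P=P_{[x,x+\ell]}$. On its range put $X=H-x$ and $Y^0=PVP$. By Lemma \ref{rank}, $[X,Y^0]$ is a skew matrix of rank at most two, and its norm is at most $\ell$. So it equals $ab^{\mathsf T}-ba^{\mathsf T}$ with $|a|^2=|b|^2\le\ell$.

We claim that there is an event $\mathcal G$, whose probability tends to $1$ as $\ell\to\infty$, on which:
\begin{itemize}
\item $\|[P,V]\|_2^2\le T$;
\item the entries of $X$ are $\ell^{-2}$-separated;
\item (B) holds for $Y^0$ with uniform $o(\ell)$ terms, so that in particular $n=\ell+o(\ell)$.
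\end{itemize}
The first two assertions and the first half of (B) follow from \eqref{leak}, \eqref{rep} and Markov's inequality. For the second half of (B) it suffices, by a diagonal argument, to treat $g=\theta^k$. We have $\Tr(P_JVP_J)^k=\Tr P_JV^k+O_k(\|[P_J,V]\|_2^2)$. Take $\Lambda=|J|^{1/2}$. Then $\Tr P_JV^k$ differs from $\int_Jn_g\,dx$ by at most the number of eigenvalues within $3\Lambda$ of the ends of $J$. Proposition \ref{weyl} now gives the claim.

On $\mathcal G$, replace $a_j$ by $2\ell^{-10}$ whenever $a_j^2+b_j^2<4\ell^{-20}$. Redefine the off-diagonal entries of $Y^0$ so that the commutator formula still holds; this changes $Y^0$ by $O(\ell^{-6})$ in norm. Then multiply the new matrix, and $b$, by $1-\ell^{-5}$. We obtain $Y$ with $\|Y\|\le1$ and $\|Y-Y^0\|\ll\ell^{-5}$. Any choice of one point of $\mathcal G$ for each $\ell$ gives an admissible sequence $(X,Y)$.

\begin{prop}\label{upper}
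Uniformly for $|c|\le T$,
$$\Av 1_{\mathcal G}\,\cE(c)\le\ell\big(\pi h-(1-5\chi)\log h+O(1)\big)+o_h(\ell).$$
\end{prop}

\begin{proof}
Put $s'=s+c/x$, and regard the $\psi_j$ as functions on $D$. Let $r_j=\|(1-P)V\psi_j\|+\ell^{-5}$, so that $\sum r_j^2\ll T$. We have $B=H^{1/2}VH^{1/2}$ and $H^{1/2}\psi_j=\sqrt x\,\psi_j+O(\ell/\sqrt E)$. With \eqref{pencil} this gives, for large $E$ and $|\theta|\le1$,
\begin{equation}\label{resid}
\begin{aligned}
\|(H_{s'}-x-x_j)\psi_j\|_*&\ll Tr_j,\\
\|(B_{s'}-\theta H_{s'})\psi_j\|_*&\ll E\big(\|(Y-\theta)\psi_j\|+r_j\big).
\end{aligned}
\end{equation}
By \eqref{match}, we can assign to the numbers $x+x_j$ distinct partners in the spectrum, with total squared displacement $O(T^3)$.

Put $e=\ell^{-1/10}$. Call $j$ \emph{regular} if its displacement and $Tr_j$ are both at most $e$. All but $\ell^{1/4}$ indices are regular. Their partners are eigenvalues of $H_{s'}$ in $J_0=[x-T-1,x+\ell+T+1]$.

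\emph{The sum over pairs.} By \eqref{var}, the largest number of eigenvalues of $H_{s'}$ in a unit subinterval of $J_0$ has average $O(\sqrt\ell)$. So pairs containing an irregular index contribute $O_h(\ell^{3/4}\log\ell)$. Regular pairs whose partners are at distance $r\le4e$ contribute $O_h(\ell e\log\ell)$, by \eqref{rep}. For the remaining pairs, replacing $|x_j-x_k|$ by $r$ changes $\varphi$ by $O(e\min(1/r,h^2/r^3))$. By \eqref{var} and \eqref{rep}, this costs $O_h(e\ell)$ on average.

It remains to sum $\varphi(r)$ over pairs of eigenvalues of $H_{s'}$ in $J_0$ with $r>4e$. We write
$$
\varphi(r)=\int_0^\infty(L-r)_+\varphi''(L)\,dL,\qquad0<\varphi''(L)\le3\min(L^{-2},h^2L^{-4}).
$$
The range $L\le1$ gives at most $3\log^+(1/r)$ per pair, hence $O(\ell)$ by \eqref{rep}. The range $L\ge\ell$ gives $O(h^2)$. For $1\le L\le\ell$, the sum of $(L-r)_+$ over pairs is at most $\int(N(x',L)^2-N(x',L))\,dx'$, taken over an interval of length $|J_0|+L$. By \eqref{var}, this range gives at most
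$$
\int_1^\ell(|J_0|+L)\big(L^2-L+5\Sigma^2(L)\big)\varphi''(L)\,dL .
$$
Now $\int_0^\infty L^2\varphi''=\pi h$ and $\int_1^\infty L\varphi''=\log h+O(1)$. So the integral is at most $\ell(\pi h-(1-5\chi)\log h+O(1))+o_h(\ell)$.

\emph{The sum over $\gamma_j$.} We show that
\begin{equation}\label{tail}
\Av1_{\mathcal G}\,\#\{j:\gamma_j\le\delta\}\ll\ell\delta^{\kappa/2}\qquad(e\le\delta\le1).
\end{equation}
Integrating against $d\delta/\delta$ over $[\ell^{-40},1]$, and using the case $\delta=e$ for smaller $\delta$, then bounds the second sum in $\cE$ by $O(\ell)$.

Call $j$ \emph{isolated} if no other $x_k$ lies within $\delta^{1/4}$ of $x_j$. By \eqref{rep}, on average $O(\ell\delta^{1/4})$ regular indices have a regular neighbour within $2\delta^{1/4}$. Each irregular index is within $\delta^{1/4}$ of at most one further regular index. So on average $O(\ell\delta^{1/4})$ indices are irregular or not isolated. Next,
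$$
\sum_{j\text{ isolated}}\ \sum_{k\ne j}\frac{\gamma_k^2}{(x_j-x_k)^2}\ll\delta^{-1/2}\sum_k\gamma_k^2\ll\ell\delta^{-1/2}.
$$
By Chebyshev's inequality, the inner sum is at most $1/\delta$ for all but $O(\ell\delta^{1/2})$ isolated $j$.

Since $[X+cY,Y]=ab^{\mathsf T}-ba^{\mathsf T}$, we have $|\langle Y\psi_j,\psi_k\rangle|\le\gamma_j\gamma_k/|x_j-x_k|$ for $j\ne k$. So every remaining $j$ with $\gamma_j\le\delta$ satisfies $\|(Y-\theta_j)\psi_j\|\le\delta^{1/2}$, where $\theta_j=\langle Y\psi_j,\psi_j\rangle$. By \eqref{resid}, these $\psi_j$ are $O(\delta^{1/2})$-free for $H_{s'}$. Covering $J_0$ by the intervals of Lemma \ref{free} proves \eqref{tail}.
\end{proof}

\subsection{Conclusion of the proof}

On $\mathcal G$ we have $0\le\cE\ll_h\ell^2\log\ell$, so we may integrate Proposition \ref{upper} over $c$. The probability of $\mathcal G$ tends to $1$. Hence for every large $\ell$ there are an energy $E$ and a point of $\mathcal G$ at which
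$$
\frac1{2T\ell}\int_{-T}^T\cE(c)\,dc\le\pi h-(1-5\chi)\log h+O(1)+o_h(1).
$$
These points give an admissible sequence, so Proposition \ref{key} yields $5\chi\log h\ge\chi_1\log h-O(1)$. Letting $h\to\infty$, we obtain $\chi\ge\chi_1/5$. This proves Theorem \ref{main} with $\chi_0=\chi_1/5$. \qed

\appendix
\section{Barrier billiards}

Theorem \ref{main} and Corollary \ref{cor} also hold for the following tables, stretched in the same way.
\begin{itemize}
\item[(i)] A rectangle with a slit issuing perpendicularly from one side, with Dirichlet conditions.
\item[(ii)] A rectangle with Dirichlet conditions, except for a Neumann condition on an initial segment of one side. This is the desymmetrized barrier billiard.
\end{itemize}

The geometry entered only through Weyl's law, \eqref{pencil} and Lemma \ref{rank}. The first two are unchanged, with the appropriate form domain in place of $H^1_0$.

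For Lemma \ref{rank}, the Bessel expansion at the singular point has exponents $m/2$ in case (i) and $m-1/2$ in case (ii), with $m\ge1$. Terms with integer exponent are smooth. In both cases the only non-integer exponents below $2$ are $1/2$ and $3/2$. If the two corresponding coefficients of $u$ vanish, then the third derivatives of $u$ are $O(r^{-1/2})$. By odd or even reflection, $\tilde u=-\partial_2^2u$ satisfies the same boundary conditions as $u$, so it lies in the form domain. The two identities in the proof of Lemma \ref{rank} hold for $v$ in the form domain vanishing near the singular point. Such $v$ are dense, because a point has zero capacity. So the rank is again at most two.

\end{document}
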